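\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\frU}{\mathfrak{U}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\Dsh}{\widetilde{\mathcal{D}}^{ch}_{X,\hbar}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gr}{Gr}

\title[Hypertoric vertex algebras as commutants]{Hypertoric vertex algebras as commutants, and their Zhu algebras}
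\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Kuwabara's results on hypertoric vertex algebras: their
localization over hypertoric varieties, their free field realizations and conformal
vectors, and the embedding of their Zhu algebras into quantized hypertoric algebras.
We also compute the associated graded algebra of the Zhu algebra. The computation shows
that one further assertion, that the Zhu algebra contains the Weyl group invariants,
is false for $T^*\mathbb{P}^2$. We determine exactly when it holds.
\end{abstract}

\maketitle

\section{Introduction}

A hypertoric variety $X$ is a Hamiltonian reduction of $T^*\C^N$ by a torus $G$ of
dimension $M$ (\cite{BD}, \cite{HS}). Varying the value of the moment map gives a Poisson
deformation $\tX$ of $X$. The ring $\C[\tX]$ is quantized by the algebra $\sfD(\tX)$ of
$G$-invariant differential operators on $\C^N$, studied by I.~Musson and M.~Van den Bergh
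in \cite{MV}. A finite Weyl group $\bbW$ acts on both algebras \cite{BLPW}.

In \cite{K}, T.~Kuwabara carried this construction over to vertex algebras. Using the BRST
reduction of sheaves from \cite{AKM}, he defined a sheaf $\Dsh$ of $\hbar$-adic vertex
algebras on $\tX$ and the hypertoric vertex algebra $\sfD^{ch}(\tX)$. His main results
consist of four assertions. All our references to \cite{K} are to the arXiv version of
June 2017.
\begin{enumerate}
\item[(a)] The sheaf localizes $\sfD^{ch}(\tX)$. On standard charts it is the tensor
product of a $\beta\gamma$-system and a Heisenberg algebra, which gives a Wakimoto
realization \cite[Propositions 9.4, 6.1, 7.3]{K}.
\item[(b)] $\sfD^{ch}(\tX)$ has a conformal vector of central charge $-N-M$
\cite[Proposition~8.6]{K}.
\item[(c)] Its $C_2$ Poisson algebra is a subalgebra of $\C[\tX]$. Its Zhu algebra quantizes
this subalgebra and embeds in $\sfD(\tX)$ \cite[Propositions 9.5--9.7]{K}.
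\item[(d)] These subalgebras contain $\C[\tX]^{\bbW}$ and $\sfD(\tX)^{\bbW}$ respectively
(ibid.).
\end{enumerate}

Here we prove (a), (b) and (c) under the hypotheses of \cite{K}. \emph{Assertion (d) is false
as stated}, so we cannot prove it in general. We show that it holds if and only if $\bbW$
fixes no nonzero vector of the Lie algebra of $G$ (Proposition~\ref{prop:Weyl}), and that it
fails for $X=T^*\mathbb{P}^2$ (Proposition~\ref{prop:counter}).

The argument of \cite{K} goes through a Poisson BRST reduction, several spectral sequences
and their convergence, and I.~Losev's universality theorems \cite{Lo}. We use none of these,
and no result of \cite{K}. One change of variables splits a Koszul complex off the BRST
complex and identifies the reduction with a commutant in the $\beta\gamma$-system
(Proposition~\ref{prop:BRST}). Assertions (a) and (b) follow quickly.

The content of (c) is an injectivity statement. In \cite[Section~9.4]{K} it is attributed to a
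formal property of the global section functor. This leaves a gap, since a section which is
locally a sum of $(-2)$-products need not be one globally, and we have not found a complete
proof in the literature. We encode a linear form on the $C_2$ Poisson algebra by one
polynomial, bound its degree in certain directions, and find all polynomials obeying these
bounds. This proves the injectivity and also gives the image (Proposition~\ref{prop:C2}).

The closest earlier work is that of A.~Linshaw \cite{Li}. He studied the same commutant using
the bosonization of \cite{FMS} and \cite{W}, found generators for it, and observed that its
Zhu map to $\sfD(\tX)$ is not surjective in general and has finitely generated cokernel. That
cosets can be realized by BRST cohomology is a familiar principle \cite{KS}. Describing a dual
space by polynomial correlation functions is a method we take from \cite{FS}.
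Lemma~\ref{lem:poly} adapts the deletion--contraction argument for external zonotopal
algebras (\cite{PSS}, \cite{AP}, \cite{HR}). Recently, T.~Arakawa, A.~Ferrari and S.~M\"oller
\cite{AFM} constructed fermionic extensions of Kuwabara's algebras, identified them with
global sections by the faithfulness theorem of \cite{ADS}, and found their associated
varieties. Quiver varieties are treated in \cite{CSYZ}.

The paper is arranged as follows. Sections~\ref{sec:prelim} and~\ref{sec:hyper} fix the
notation. In Section~\ref{sec:BRST} we compute the BRST reduction.
Sections~\ref{sec:local} and~\ref{sec:global} complete the proof of (a), and
Section~\ref{sec:conf} proves (b). In Section~\ref{sec:Zhu} we prove (c) and settle (d).

\section{Preliminaries}\label{sec:prelim}

We write $(\,,\,)$ for the standard bilinear form on $\C^N$, and $\supp\lambda$ for the set of
indices $k$ with $\lambda_k\neq0$.

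A vertex algebra has vacuum $\one$, translation operator $\partial$ and fields
$Y(a,z)=a(z)=\sum_n a_{(n)}z^{-n-1}$. The \emph{commutant} of elements
$\gamma_1,\dots,\gamma_M$ is the subalgebra of vectors killed by all $\gamma_{i(n)}$ with
$n\ge0$. An $\hbar$-adic vertex algebra is a flat complete $\C[[\hbar]]$-module with products
that make it a vertex algebra modulo every power of $\hbar$. The completed tensor product is
denoted by $\hot$.

\section{Hypertoric varieties}\label{sec:hyper}

\subsection{The torus action and its charts}

Let $1\le M<N$, and let $\Delta$ be an integer $M\times N$ matrix of rank $M$ with columns
$\Delta_k$. As in \cite{K}, we assume that $\Delta$ is unimodular: its maximal minors lie in
$\{0,\pm1\}$. The torus $G=(\C^\times)^M$ acts on $T^*\C^N$ so that the coordinates $x_k$,
$y_k$ have weights $\Delta_k$, $-\Delta_k$. Put
\[
u_k=x_ky_k,\qquad \gamma_i=\sum_k\Delta_{ik}u_k,\qquad
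\Lambda=\ker(\Delta:\Z^N\to\Z^M),\qquad \Gamma=\Delta\Delta^{T}.
\]
The matrix $\Gamma$ is positive definite. We identify $\frg=\operatorname{Lie}G$ with the row
space of $\Delta$, so that $\C^N=\Lambda_\C\oplus\frg$ is an orthogonal decomposition.

Fix $\delta\in\Q^M$ lying on no hyperplane spanned by columns. Call a set $J$ of indices a
\emph{basis} if $(\Delta_j)_{j\in J}$ is a basis of $\Q^M$, and hence of $\Z^M$. For $j\in J$, let
$q_j$ be $x_j$ or $y_j$ according as the coefficient of $\Delta_j$ in $\delta$ is positive or
negative. Let $\frU_J\subset T^*\C^N$ be the open set where these $q_j$ are nonzero. A point is
$\delta$-semistable when $\delta$ lies in the cone spanned by the weights of its nonzero
coordinates. By Carath\'eodory's theorem, the semistable locus is $\frX=\bigcup_J\frU_J$.

Let $T_i$ be the Laurent monomial in $(q_j)_{j\in J}$ whose weight is the $i$-th standard basis
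vector. For $j\notin J$ put $a^*_j=x_jT^{-\Delta_j}$ and $a_j=y_jT^{\Delta_j}$. For $j\in J$, the
function $q_j$ is a monomial in $T$, and $u_j$ is a linear combination of the $\gamma_i$ and the
$a_l^*a_l$. Therefore
\begin{equation}\label{eq:chart}
\C[\frU_J]=\C[a_j,a_j^*,\gamma_i]\otimes\C[T_1^{\pm1},\dots,T_M^{\pm1}].
\end{equation}
The quotient $p:\frX\to\tX=\frX/G$ is thus covered by the affine spaces $\tU_J=\frU_J/G$. The
hypertoric variety $X\subset\tX$ is defined by $\gamma_1=\dots=\gamma_M=0$.

Let $K$ be the set of $k$ such that $\lambda_k=0$ for all $\lambda\in\Lambda$. These are the indices
belonging to every basis, and for them $q_k$ does not depend on $J$. Intersecting the rings
$\C[\frU_J]$ gives $\C[\frX]=\C[x,y][q_k^{-1}\mid k\in K]$. Taking invariants, we obtain
\[
\C[\tX]=\C[x,y]^G=\bigoplus_{\zeta\in\Lambda}\C[u]\,P_\zeta,\qquad
P_\zeta=\prod_{\zeta_k>0}x_k^{\zeta_k}\prod_{\zeta_k<0}y_k^{-\zeta_k}.
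\]

\subsection{A consequence of unimodularity}

For $\zeta\in\Lambda$ put
\[
I_\zeta=\{k\mid\zeta_k=0\},\qquad
\Sigma_\zeta=\{\lambda\in\Lambda\mid\lambda_k\in\{0,\pm1\}\text{ and }\lambda_k\zeta_k\ge0\text{ for all }k\}.
\]

\begin{lemma}\label{lem:circuits}
For every $I'\subset I_\zeta$, the space $\{\lambda\in\Lambda_\C\mid\lambda_k=0\text{ for }k\in I'\}$
is spanned by the elements of $\Sigma_\zeta$ which it contains.
\end{lemma}

\begin{proof}
We first recall a classical decomposition \cite{T}. Say that $\lambda$ conforms to $\nu$ if
$\lambda_k\nu_k>0$ for all $k\in\supp\lambda$. Given $0\ne\nu\in\Lambda$, choose a nonzero real vector
$\lambda\in\Lambda_\C$ of minimal support conforming to $\nu$. Any real vector of $\Lambda_\C$ supported in
$\supp\lambda$ is proportional to $\lambda$; otherwise adding a suitable multiple of it would shrink
the support without reversing a sign. So $\supp\lambda$ is a minimal dependent set of columns. By
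Cramer's rule and unimodularity we can rescale $\lambda$ to have entries in $\{0,\pm1\}$. Then
$\nu-\lambda$ conforms to $\nu$. By induction on $\sum_k|\nu_k|$, the vector $\nu$ is a sum of vectors
of $\Lambda$ which have entries in $\{0,\pm1\}$ and conform to $\nu$.

Now let $\nu\in\Lambda$ vanish on $I'$. Decompose $\zeta$ and $m\zeta+\nu$ in this way, with $m\gg0$.
All the summands lie in $\Sigma_\zeta$ and vanish on $I'$, and $\nu$ is in their span.
\end{proof}

\section{The BRST reduction}\label{sec:BRST}

\subsection{The complex}

For an open set $\frU\subset\frX$, the ring of functions on its jet scheme is
\[
\calO_\infty(\frU)=\calO(\frU)[\,x_{k(-n)},y_{k(-n)}\mid n\ge2\,],
\qquad x_{k(-1)}=x_k,\quad y_{k(-1)}=y_k.
\]
The Wick formula with contraction $y_k(z)x_l(w)\sim\hbar\delta_{kl}/(z-w)$ makes
$\calS_\hbar(\frU)=\calO_\infty(\frU)[[\hbar]]$ a sheaf of $\hbar$-adic vertex algebras, the
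$\hbar$-adic $\beta\gamma$-system \cite[Section~2.2]{AKM}. For $n\ge0$ we have
\begin{equation}\label{eq:modes}
\begin{aligned}
u_{k(n)}={}&\hbar\sum_{r\ge1}\Bigl(x_{k(-r)}\frac{\partial}{\partial x_{k(-r-n)}}
-y_{k(-r)}\frac{\partial}{\partial y_{k(-r-n)}}\Bigr)\\
&-\hbar^2\sum_{r=1}^{n}\frac{\partial^2}{\partial x_{k(-r)}\,\partial y_{k(r-n-1)}}.
\end{aligned}
\end{equation}
In particular $\gamma_i(z)\gamma_j(w)\sim-\hbar^2\Gamma_{ij}/(z-w)^2$.

Let $H_\hbar$ be the $\hbar$-adic Heisenberg algebra with generators $c_1,\dots,c_M$, and let
$Cl_\hbar$ be the $\hbar$-adic Clifford vertex superalgebra with odd generators $\psi_i$,
$\psi_i^*$ of degrees $-1$, $1$. Their nonzero operator products are
\[
c_i(z)c_j(w)\sim\frac{\hbar^2\Gamma_{ij}}{(z-w)^2},\qquad
\psi_i(z)\psi_j^*(w)\sim\frac{\hbar\delta_{ij}}{z-w}.
\]
All modes of the elements $\mu_i=\gamma_i-c_i$ commute with each other. The BRST complex is
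\[
C(\frU)=\calS_\hbar(\frU)\hot H_\hbar\hot Cl_\hbar,\qquad
d=\hbar^{-1}\sum_{i}\sum_{n\in\Z}\mu_{i(-n-1)}\psi^*_{i(n)}.
\]
The sheaf $\Dsh$ is the one associated with the presheaf $U\mapsto H^0(C(p^{-1}U))$ on $\tX$.
In \cite{K} the complex is defined over $\frX\times\frg^*$, and one chooses a $G$-stable open set
meeting the graph of the moment map in $p^{-1}U$. Our choice is $p^{-1}U\times\frg^*$.

\subsection{Reduction to a commutant}

Let $\calV_\hbar(\frU)$ be the commutant of $\gamma_1,\dots,\gamma_M$ in $\calS_\hbar(\frU)$.

\begin{proposition}\label{prop:BRST}
We have $H^n(C(\frU))=0$ for $n<0$, and $v\mapsto v\otimes\one\otimes\one$ induces an isomorphism of
$\hbar$-adic vertex algebras $\calV_\hbar(\frU)\simeq H^0(C(\frU))$.
\end{proposition}

\begin{proof}
Let $L=\calS_\hbar(\frU)\hot\bigwedge[\psi^*_{i(-n)}\mid n\ge1]\subset C(\frU)$. On $L$ the differential
is $\hbar^{-1}\sum_i\sum_{n\ge0}\psi^*_{i(-n-1)}\gamma_{i(n)}$. So $L$ is a subcomplex in non-negative
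degrees, and $H^0(L)=\calV_\hbar(\frU)$.

Let $E$ be the Koszul complex on even variables $m_{i,n}$ and odd variables $\psi_{i(-n)}$,
$n\ge1$, with differential $\psi_{i(-n)}\mapsto m_{i,n}$. Letting $m_{i,n}$ act as $\mu_{i(-n)}$
defines a map $E\hot L\to C(\frU)$. It is a chain map, because $[d,\mu_{i(-n)}]=0$ and
$[d,\psi_{i(-n)}]_+=\mu_{i(-n)}$. Modulo $\hbar$ it is the substitution
\[
m_{i,n}\longmapsto\partial^{n-1}\gamma_i/(n-1)!-c_{i(-n)},
\]
an invertible change of polynomial variables over $\calO_\infty(\frU)$. Both sides are flat and
complete, so the map is an isomorphism. Finally, $E$ is the direct sum of $\C$ and a contractible
complex. Hence $L\hookrightarrow C(\frU)$ is a homotopy equivalence.
\end{proof}

\begin{proposition}\label{prop:sheaf}
For every open $U\subset\tX$ we have $\Dsh(U)=H^0(C(p^{-1}U))=\calV_\hbar(p^{-1}U)$. In particular,
$\Dsh(\tX)=H^0(C(\frX))$.
\end{proposition}

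\begin{proof}
The presheaf $U\mapsto\calV_\hbar(p^{-1}U)$ is the common kernel of a family of endomorphisms of the
sheaf $p_*\calS_\hbar$. It is therefore already a sheaf.
\end{proof}

\section{Local structure of the reduction}\label{sec:local}

Fix a basis $J$ and put $b_i=\gamma_i+\hbar\sum_j\Gamma_{ij}\,\partial\log T_j\in\calS_\hbar(\frU_J)$. Let
$\beta\gamma_\hbar^{N-M}$ be the $\hbar$-adic $\beta\gamma$-system with $N-M$ pairs of generators.

\begin{proposition}\label{prop:local}
The elements $a_j$, $a_j^*$ $(j\notin J)$ and $b_i$ define an isomorphism
\[
\beta\gamma_\hbar^{N-M}\hot H_\hbar\simeq\calV_\hbar(\frU_J)=\Dsh(\tU_J).
\]
It identifies the vectors which are polynomial in $\hbar$ on the two sides.
\end{proposition}

\begin{proof}
None of $a_j$, $a_j^*$, $T_i$ involves both $x_k$ and $y_k$ for the same $k$. So \eqref{eq:modes}
shows, for $n\ge0$, that $\gamma_{i(n)}$ kills $a_j$ and $a_j^*$ and that
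$\gamma_{i(n)}\partial\log T_j=\hbar\delta_{ij}\delta_{n1}$. Hence $a_j,a_j^*,b_i\in\calV_\hbar(\frU_J)$. The
$T_i$ have no contractions with each other or with $a_j$, $a_j^*$. It follows that the only
singular products among our elements are
\[
a_j(z)a_j^*(w)\sim\frac{\hbar}{z-w},\qquad
b_i(z)b_j(w)\sim\frac{\hbar^2(-\Gamma_{ij}+2\Gamma_{ij})}{(z-w)^2}.
\]
This gives the homomorphism. By \eqref{eq:chart}, modulo $\hbar$ it is an isomorphism onto the
differential subring $R\subset\calO_\infty(\frU_J)$ generated by $a_j,a_j^*,\gamma_i$. In particular it is
injective.

Define $\ell_{j,n}$ by $e^{t\partial}T_j=T_j\exp(\sum_{n\ge1}\ell_{j,n}t^n)$. Then
$\calO_\infty(\frU_J)=R[T_j^{\pm1},\ell_{j,n}]$. By \eqref{eq:modes}, the operator $\hbar^{-1}\gamma_{i(n)}$
is, modulo $\hbar$, a derivation which kills $R$ and multiplies $e^{t\partial}T_j$ by $\delta_{ij}t^n$.
So it equals $T_i\,\partial/\partial T_i$ for $n=0$ and $\partial/\partial\ell_{i,n}$ for $n\ge1$. Thus every
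$v\in\calV_\hbar(\frU_J)$ lies in $R$ modulo $\hbar$. Subtracting an element of the image, dividing by
$\hbar$ and repeating proves surjectivity.

For the last assertion, give degree $0$ to $q_j$ $(j\in J)$ and $x_j$ $(j\notin J)$, and degree $1$ to
the other coordinates and to $\hbar$. Let $\partial$ preserve degrees. All products are then
homogeneous, and $a_j^*,a_j,b_i$ have degrees $0,1,1$. On either side, a vector is polynomial in
$\hbar$ exactly when its degree is bounded.
\end{proof}

\section{The vertex algebra of global sections}\label{sec:global}

Let $\C^\times$ act with weight $1/2$ on all $x_{k(-n)}$, $y_{k(-n)}$ and with weight $1$ on $\hbar$. The
subscript $\mathit{fin}$ denotes the span of the homogeneous vectors. The two vertex algebras defined
in \cite{K} are $\Dsh(\tX)_{\mathit{fin}}/(\hbar-1)$ and $H^0(C(\frX))_{\mathit{fin}}/(\hbar-1)$. By
Proposition~\ref{prop:sheaf} they are equal. We denote this algebra by $V=\sfD^{ch}(\tX)$.

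For $\frU=\frX$ or $\frU_J$, at most one of $x_k$, $y_k$ is inverted for each $k$, so all Wick sums
are finite. Setting $\hbar=1$ therefore makes $\calO_\infty(\frU)$ a vertex algebra $S(\frU)$.

\begin{proposition}\label{prop:global}
\begin{enumerate}
\item $V$ is the commutant of $\gamma_1,\dots,\gamma_M$ in $S(\frX)$.
\item For each basis $J$, restriction embeds $V$ in $\beta\gamma^{N-M}\otimes H$, where $\beta\gamma^{N-M}$
and $H$ are the algebras of Proposition~\ref{prop:local} at $\hbar=1$. Hence $V$ acts on the tensor
product of $\beta\gamma^{N-M}$ with any Fock module of $H$.
\item $V$ is the tensor product of $|K|$ Heisenberg algebras of rank one with the commutant of
the currents $(\nu,u)$, $\nu\in\frg\cap\C^{K^c}$, in the $\beta\gamma$-system on $x_k,y_k$, $k\notin K$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\frU=\frX$ or $\frU_J$, let $\calV^{pol}(\frU)$ consist of the vectors of $\calV_\hbar(\frU)$ which are
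polynomial in $\hbar$. We claim that $\calV^{pol}(\frU)/(\hbar-1)$ is the commutant in $S(\frU)$. The map
is injective, since $\calV^{pol}(\frU)$ is closed under division by $\hbar-1$ in $\calO_\infty(\frU)[\hbar]$.
Conversely, the commutant in $S(\frU)$ is spanned by vectors whose monomials all have degrees of one
parity. Such a vector becomes a homogeneous vector $v$ after inserting powers of $\hbar$. Then
$\gamma_{i(n)}v$ is homogeneous and vanishes at $\hbar=1$, so it is zero. This proves the claim.

For $k\in K$, the $k$-th standard basis vector lies in $\frg$. Hence a monomial occurring in
$\calV_\hbar(\frX)$ has the same degree in the $x_{k(-n)}$ as in the $y_{k(-n)}$. One of these degrees is
non-negative, so both are. A homogeneous vector of weight $m$ thus has degree at most $m$ in $\hbar$,
and $\calV_\hbar(\frX)_{\mathit{fin}}=\calV^{pol}(\frX)$. This gives (1). Proposition~\ref{prop:local} and the
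inclusion $S(\frX)\subset S(\frU_J)$ give (2).

Since $\frg=(\frg\cap\C^{K^c})\oplus\C^K$, the commutant factors as a tensor product. The factor of
$k\in K$ is the commutant of $u_k$ in a single $\beta\gamma$-system with $q_k$ inverted.
Proposition~\ref{prop:local}, whose proof also applies when $N=M=1$, identifies it with a Heisenberg
algebra. This gives (3).
\end{proof}

\section{The conformal vector}\label{sec:conf}

Since $\Gamma$ is invertible, the degenerate case considered in \cite[Section~8]{K} does not occur,
and the coset construction \cite{GKO} applies.

\begin{proposition}\label{prop:conf}
$V$ is a vertex operator algebra of central charge $-N-M$, graded by $\frac12\Z_{\ge0}$, with conformal
vector
\[
\omega=\frac12\sum_k\bigl(x_{k(-2)}y_k-y_{k(-2)}x_k\bigr)+\frac12\sum_{i,j}(\Gamma^{-1})_{ij}\,\gamma_{i(-1)}\gamma_j.
\]
\end{proposition}

\begin{proof}
We have $\omega=\omega_S-\omega_\gamma$. Here $\omega_S$ is the conformal vector of $S(\frX)$, of central
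charge $-N$, for which $x_k$ and $y_k$ have weight $1/2$. The vector $\omega_\gamma$ is the Sugawara vector
of the $\gamma_i$, of central charge $M$. Each $\gamma_i$ is primary of weight $1$ for both. Hence
$\omega\in V$, so $\omega$ commutes with $\omega_\gamma$ and is a Virasoro vector of central charge $-N-M$. On
$V$ we have $\omega_{(n)}=\omega_{S(n)}$ for $n\ge0$. By Proposition~\ref{prop:global}(3), the weights are
non-negative, the weight spaces are finite-dimensional, and the space of weight $0$ is $\C\one$.
\end{proof}

For $\lambda\in\Lambda_\C$, the element $(\lambda,u)\in V$ is a Heisenberg current, primary of weight $1$. So
$\omega+\partial(\lambda,u)$ is also a conformal vector, as in \cite{K}.

\section{The $C_2$ Poisson algebra and the Zhu algebra}\label{sec:Zhu}

\subsection{Definitions}

Let $C_2(V)$ be the span of the vectors $a_{(-2)}b$. It contains $a_{(-n)}b$ for all $n\ge2$. The
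quotient $\Abar(V)=V/C_2(V)$ is a Poisson algebra with product $a_{(-1)}b$ and bracket $a_{(0)}b$.
For $a$ of conformal weight $d_a$ put $a*_mb=\sum_{j\ge0}\binom{d_a}{j}a_{(j-m)}b$. The Zhu algebra
$A(V)$ is the quotient of $V$ by the span of all $a*_2b$, with product $*_1$ (\cite{Z}; see \cite{DK}
for non-integral weights). Filter it by conformal weight. Since $a*_mb$ equals $a_{(-m)}b$ up to terms
of lower weight, there is a natural surjection of Poisson algebras $\Abar(V)\to\Gr A(V)$.

For the $\beta\gamma$-system $S$ on $T^*\C^N$ we have $\Abar(S)=\C[x,y]$. We use the standard fact that
$A(S)$ is the Weyl algebra $\mathcal{D}(\C^N)$, with $x_k$ and $y_k=\partial/\partial x_k$ in filtration degree
$1/2$, so that $\Abar(S)\simeq\Gr A(S)$ \cite[Section~3]{DK}. The quantized hypertoric algebra is
$\sfD(\tX)=\mathcal{D}(\C^N)^G$, and $\Gr\sfD(\tX)=\C[\tX]$. Its central parameters are
$c_i=\sum_k\Delta_{ik}x_k\,\partial/\partial x_k$.

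By Proposition~\ref{prop:global}(3), an index $k\in K$ only tensors each of $\Abar(V)$, $A(V)$,
$\C[\tX]$ and $\sfD(\tX)$ with a polynomial ring in one variable, corresponding to $u_k$. We identify
these rings. Deleting the indices in $K$ does not affect Lemma~\ref{lem:circuits}. \emph{In the lemmas
and proofs below we therefore assume $K=\emptyset$}, allowing $\frg=0$. Then $V\subset S$. Let
$\rho:S\to\C[x,y]$ be the quotient map.

\subsection{Bosonization}

Let $F$ be the symplectic fermion algebra. It is the exterior algebra on $\chi^\pm_{(-n)}$, $n\ge1$, with
$\chi^+(z)\chi^-(w)\sim(z-w)^{-2}$ and $\chi^\pm(z)\chi^\pm(w)\sim0$. Write $F=\bigoplus_nF_n$, where $\chi^\pm$ has
charge $\pm1$. Let $\bigoplus_\zeta\pi_\zeta$, with $\pi_\zeta=\C[\alpha_{k(-n)}\mid n\ge1]e^\zeta$, be the vertex
superalgebra of the lattice $\Z^N$ with the form $-(\,,\,)$. Put $\alpha_\eta=\sum_k\eta_k\alpha_k$. On $\pi_\zeta$,
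\begin{equation}\label{eq:lattice}
Y(e^\lambda,t)=\pm e^\lambda\,t^{-(\lambda,\zeta)}
\exp\Bigl(\sum_{n\ge1}\alpha_{\lambda(-n)}\frac{t^n}{n}\Bigr)
\exp\Bigl(-\sum_{n\ge1}\alpha_{\lambda(n)}\frac{t^{-n}}{n}\Bigr).
\end{equation}
Here and below, overall signs depend only on the charges and play no role. The bosonization of
\cite{FMS} (see also \cite{W}) is the isomorphism
\[
S\simeq\bigoplus_{\zeta\in\Z^N}F_{\zeta_1}\otimes\dots\otimes F_{\zeta_N}\otimes\pi_\zeta.
\]
For $N=1$ it sends $x$ to $\chi^+\otimes e^{1}$, $y$ to $\pm\chi^-\otimes e^{-1}$ and $u$ to $-\alpha$, and in general
it is the tensor power of this map. Indeed, these fields have the operator products of $x$ and $y$, and
$S$ is simple. The image contains $\alpha$, so \eqref{eq:lattice} shows that its fermionic part is stable
under all modes of $\chi^\pm$, which gives surjectivity.

As $\C^N=\Lambda_\C\oplus\frg$, the commutant is $V=\bigoplus_{\zeta\in\Lambda}V_\zeta$, where
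\[
V_\zeta=F_{\zeta_1}\otimes\dots\otimes F_{\zeta_N}\otimes
\C[\alpha_{\lambda(-n)}\mid\lambda\in\Lambda,\ n\ge1]\,e^\zeta.
\]
In particular, $V$ contains $\alpha_\lambda$ for $\lambda\in\Lambda$, and each of the $N$ copies of $F_0$.

Define power series $\theta_n$ with coefficients in $F_n$ by
\begin{align*}
\chi^\pm(z_1)\cdots\chi^\pm(z_n)\one&=\prod_{r<s}(z_r-z_s)\cdot\theta_{\pm n}(z_1,\dots,z_n)\qquad(n\ge1),\\
\theta_0(z_1,z_2)&=(z_1-z_2)^2\chi^+(z_1)\chi^-(z_2)\one\\
&=\one+(z_1-z_2)^2\,{:}\chi^+(z_1)\chi^-(z_2){:}\,\one.
\end{align*}
Fix $\zeta\in\Lambda$ and write $I=I_\zeta$. Using a separate set of variables in each factor, put
\[
\Theta(z,\eta)=\theta_{\zeta_1}\otimes\dots\otimes\theta_{\zeta_N}\otimes\exp(\alpha_{\eta(-1)})e^\zeta,
\qquad\eta\in\Lambda_\C.
\]
This is a power series in $z$ and $\eta$ with coefficients in $V_\zeta$. Let $\tau_k$ be the sum of the
variables of the $k$-th factor, each multiplied by the charge of its fermion.

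\begin{lemma}\label{lem:span}
The coefficients of $\Theta$ span $V_\zeta$ modulo $C_2(V)$.
\end{lemma}

\begin{proof}
The operators $\alpha_{\lambda(-n)}$ with $\lambda\in\Lambda$, $n\ge2$ map $V$ into $C_2(V)$. So do the operators
$a_{(-2)}$ for $a$ in any copy of $F_0$. It therefore suffices to show that a linear form $\varphi$ on $F_n$
is zero if it kills the coefficients of $\theta_n$ and all $a_{(-2)}v$ with $a\in F_0$, $v\in F_n$. By symmetry
let $n\ge0$. We prove by induction on $r$ that
\[
f=\varphi\bigl({:}\chi^+(z_1)\cdots\chi^+(z_{n+r})\chi^-(w_1)\cdots\chi^-(w_r){:}\,\one\bigr)
\]
vanishes. For $r=0$, and for $(n,r)=(0,1)$, this follows from the definition of $\theta_n$. Otherwise $r\ge1$
and $n+r\ge2$. For $a=\chi^+_{(-i)}\chi^-_{(-j)}\one$ and a monomial $v$, the vector $a_{(-2)}v$ is the exterior
product $\partial a\wedge v$ plus monomials with fewer fermions. By induction,
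$(\partial_{z_s}+\partial_{w_1})f=0$ for every $s$. So $f$ depends on $z_1,z_2$ only through $z_1+z_2$. It is also
antisymmetric in $z_1,z_2$, and hence zero.
\end{proof}

\begin{lemma}\label{lem:symbol}
We have $\rho(\Theta)=\pm P_\zeta\,e^{(\tau-\eta,u)}\prod_{k\in I}(1-\tau_ku_k)$.
\end{lemma}

\begin{proof}
We have $\rho(\alpha_{k(-1)}v)=-u_k\rho(v)$ and $\rho(\alpha_{k(-n)}v)=0$ for $n\ge2$. This accounts for
$e^{-(\eta,u)}$, and the rest factors over $k$. For one index, \eqref{eq:lattice} gives
\[
x(z_1)\cdots x(z_n)\one=\pm\theta_n\otimes
\exp\Bigl(\sum_{m\ge1}\alpha_{(-m)}\frac{z_1^m+\dots+z_n^m}{m}\Bigr)e^n.
\]
Applying $\rho$ yields $x^n=\pm e^{-\tau u}\rho(\theta_n\otimes e^n)$. In the same way,
$y^n=\pm e^{-\tau u}\rho(\theta_{-n}\otimes e^{-n})$. Finally, the same computation for
$(z_1-z_2)x(z_1)y(z_2)\one$ yields $-1+\tau u=\pm e^{-\tau u}\rho(\theta_0\otimes\one)$.
\end{proof}

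\subsection{Linear forms on the $C_2$ Poisson algebra}

\begin{lemma}\label{lem:bounds}
Let $\varphi$ be a linear form on $V_\zeta$ which kills $C_2(V)\cap V_\zeta$ and all but finitely many conformal
weight spaces. Then $\varphi(\Theta)=\Phi(\tau,\eta)$ for a polynomial $\Phi$ on $\C^N\times\Lambda_\C$ such that
\begin{enumerate}
\item[(i)] for $k\in I$, the derivative $\partial\Phi/\partial\tau_k$ is divisible by $\tau_k$;
\item[(ii)] for $\lambda\in\Sigma_\zeta$, the degree of $\Phi(\tau+t\lambda,\eta+t\lambda)$ in $t$ is at most
$|I\cap\supp\lambda|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $f(z,\eta)=\varphi(\Theta)$ is a polynomial. Let $\lambda\in\Sigma_\zeta$. For each $k\in\supp\lambda$, the
product defining $\theta_{\zeta_k}$ contains a fermion of charge $\lambda_k$. Select one, call its variable $z_k$,
and call the remaining variables of this factor $z'_{k,s}$. Let $z^t$ be obtained from $z$ by adding $t$ to
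all the selected variables. Put
\[
\mathbf{a}=\bigotimes_{k\in\supp\lambda}\chi^{\lambda_k}(z_k)\one\otimes e^\lambda,
\]
with $\one$ in the other fermionic factors. Let $\mathbf{b}$ be obtained from $\Theta$ by replacing $e^\zeta$ with
$e^{\zeta-\lambda}$ and, for $k\in\supp\lambda$, replacing $\theta_{\zeta_k}$ with the product of its unselected fermions
applied to $\one$. Both series have coefficients in $V$. Since $\varphi$ kills $C_2(V)$, the series
$\varphi(Y(\mathbf{a},t)\mathbf{b})$ contains no positive power of $t$.

We compute this series. We have $Y(\chi^\pm(z_k)\one,t)=\chi^\pm(t+z_k)$. In \eqref{eq:lattice}, the second
exponential contributes $e^{(\lambda,\eta)/t}$, and only $\exp(t\alpha_{\lambda(-1)})$ in the first one survives under
$\varphi$. By the definition of the $\theta_n$,
\begin{multline*}
\varphi(Y(\mathbf{a},t)\mathbf{b})=\pm f(z^t,\eta+t\lambda)\\
\times t^{-(\lambda,\zeta-\lambda)}e^{(\lambda,\eta)/t}
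\prod_{k\in\supp\lambda}\Bigl(v_k\prod_s(t+z_k-z'_{k,s})^{\epsilon_k}\Bigr).
\end{multline*}
Here $v_k$ is the Vandermonde determinant of the $z'_{k,s}$, and $\epsilon_k$ is $-2$ for $k\in I$ and $1$ for
$k\notin I$. Both sides are Laurent series in $t^{-1}$ with coefficients in the domain $\C[z,\eta]$. Consider the
degree in $t$ of the second line. An index $k\in\supp\lambda$ contributes $-(|\zeta_k|-1)+(|\zeta_k|-1)=0$ if
$k\notin I$, and $1-2=-1$ if $k\in I$. Therefore
\begin{equation}\label{eq:bound}
\deg_tf(z^t,\eta+t\lambda)\le|I\cap\supp\lambda|.
\end{equation}

Next we show that $f$ depends on the variables of the $k$-th factor only through $\tau_k$. If $|\zeta_k|=1$ there is
nothing to prove. If $|\zeta_k|\ge2$, Lemma~\ref{lem:circuits} with $I'=I$ provides $\lambda\in\Sigma_\zeta$ with
$\lambda_k\ne0$ and $I\cap\supp\lambda=\emptyset$. By \eqref{eq:bound}, $f$ is invariant under the corresponding
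translation, whichever variable we select in the $k$-th factor. Comparing the selections shows that $f$ depends
only on the sum of these variables. If $\zeta_k=0$, then $(\partial_{z_1}+\partial_{z_2})\theta_0=\partial\theta_0$. For $a$ in the
$k$-th copy of $F_0$ we have $\partial a\otimes v=a_{(-2)}(\one\otimes v)\in C_2(V)$, where $v$ stands for the other
factors. So $f$ depends only on the difference of the two variables.

Thus $f=\Phi(\tau,\eta)$. Now (ii) is \eqref{eq:bound}, and (i) holds because $\theta_0\equiv\one$ modulo $\tau_k^2$.
\end{proof}

Put $D_I=\prod_{k\in I}(1-\tau_k\,\partial/\partial\tau_k)$. For a polynomial $g$ on $\C^N$, write $D_Ig$ for the result
of applying $D_I$ to $g(\tau-\eta)$. Expanding the product shows that $D_Ig$ satisfies (i) and (ii). The converse
also holds.

\begin{lemma}\label{lem:poly}
Let $E\subset\C^N$ be a subspace, $I$ a set of indices and $\Sigma\subset E$ a subset. Assume that for every
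$I'\subset I$ the space $\{\lambda\in E\mid\lambda_k=0\text{ for }k\in I'\}$ is spanned by the elements of $\Sigma$ which it
contains. If a polynomial $\Phi(\tau,\eta)$ on $\C^N\times E$ satisfies {\rm(i)}, and satisfies {\rm(ii)} for all
$\lambda\in\Sigma$, then $\Phi=D_Ig$ for some polynomial $g$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. If $I=\emptyset$, then $\Phi$ is invariant under translation by $(\lambda,\lambda)$ for all
$\lambda\in E$, so $\Phi(\tau,\eta)=\Phi(\tau-\eta,0)$. Otherwise choose $k\in I$, and put $I_0=I\setminus\{k\}$ and
$E_0=\{\eta\in E\mid\eta_k=0\}$. The assumption holds for $(E,I_0,\Sigma)$ and for $(E_0,I_0,\Sigma\cap E_0)$. Note that
dividing a polynomial by $\tau_k$ or $\eta_k$ lowers the degree in (ii) by one if $\lambda_k\neq0$, and leaves it
unchanged if $\lambda_k=0$. We are free to subtract polynomials $D_Ig$ from $\Phi$.

The polynomial $\tau_k^{-1}\partial\Phi/\partial\tau_k$ satisfies (i) and (ii) for $(E,I_0)$, so it equals $D_{I_0}h$ for some
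$h$. Choose $g$ with $\partial_k^2g=-h$. Since
$\tau_k^{-1}\partial_{\tau_k}(1-\tau_k\partial_{\tau_k})=-\partial_{\tau_k}^2$, subtracting $D_Ig$ makes $\Phi$ independent of $\tau_k$.

The restriction of $\Phi$ to $\C^N\times E_0$ equals $D_{I_0}g_0$ for some $g_0$. Setting $\tau_k=0$, we may take $g_0$
independent of its $k$-th variable. Then $D_Ig_0=D_{I_0}g_0$ is independent of $\tau_k$. After subtracting it,
$\Phi$ vanishes on $\C^N\times E_0$.

If $E_0=E$ we are done. Otherwise $\Phi=\eta_k\Phi_1$, where $\Phi_1$ is independent of $\tau_k$ and satisfies (i) and
(ii) for $(E,I_0)$. So $\Phi_1=D_{I_0}g_1$. Setting $\tau_k=\eta_k$, we may take $g_1$ independent of its $k$-th
variable. As $(1-\tau_k\partial_{\tau_k})(\eta_k-\tau_k)=\eta_k$, we get $\Phi=D_Ig$ with $g(\xi)=-\xi_kg_1(\xi)$.
\end{proof}

\subsection{The two embeddings}

Let $B_\zeta\subset\C[u]$ be the subalgebra generated by
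\[
u_k^2,\ u_k^3\quad(1\le k\le N),\qquad(\lambda,u)\quad(\lambda\in\Lambda),\qquad u_k\quad(k\in K\cup\supp\zeta).
\]

\begin{proposition}\label{prop:C2}
The natural Poisson homomorphism $\Abar(V)\to\C[\tX]$ is injective, and its image is
$\bigoplus_{\zeta\in\Lambda}B_\zeta P_\zeta$.
\end{proposition}

\begin{proof}
The homomorphism is induced by $\rho$ and respects the grading by $\zeta$. Let $\varphi$ be as in
Lemma~\ref{lem:bounds}. By Lemmas~\ref{lem:circuits}, \ref{lem:bounds} and~\ref{lem:poly}, we have
$\varphi(\Theta)=D_Ig$ for some $g$. Define a linear form $\ell$ on $\C[u]P_\zeta$ by
$\ell(e^{(\xi,u)}P_\zeta)=\pm g(\xi)$, with the sign of Lemma~\ref{lem:symbol}. That lemma says
$\rho(\Theta)=\pm P_\zeta D_Ie^{(\tau-\eta,u)}$, so $\ell(\rho(\Theta))=\varphi(\Theta)$. By Lemma~\ref{lem:span},
$\varphi=\ell\circ\rho$. The forms $\varphi$ separate the points of $V_\zeta/(C_2(V)\cap V_\zeta)$, so the homomorphism is
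injective.

By Lemma~\ref{lem:span}, $\rho(V_\zeta)$ is spanned by the coefficients of $\rho(\Theta)$. These span $B_\zeta P_\zeta$,
because $(1-\tau u)e^{\tau u}=\sum_j(1-j)\tau^ju^j/j!$ involves every power of $u$ except the first.
\end{proof}

\begin{proposition}\label{prop:Zhu}
The Zhu algebra $A(V)$ is a filtered subalgebra of $\sfD(\tX)$, and
\[
\Gr A(V)\simeq\Abar(V)\simeq\bigoplus_{\zeta\in\Lambda}B_\zeta P_\zeta
\]
as Poisson algebras. Moreover $\sfD(\tX)=A(V)\cdot\C[c_1,\dots,c_M]$. Hence each of the quantizations of $\C[X]$
obtained from $\sfD(\tX)$ by specializing $c_1,\dots,c_M$ is a quotient of $A(V)$.
\end{proposition}

\begin{proof}
The inclusion $V\subset S^G$ gives a filtered homomorphism $A(V)\to A(S)^G=\sfD(\tX)$. The composite
\[
\Abar(V)\twoheadrightarrow\Gr A(V)\longrightarrow\Gr\sfD(\tX)=\C[\tX]
\]
is injective by Proposition~\ref{prop:C2}. So the first arrow is bijective and the second is injective. It
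follows that $A(V)\to\sfD(\tX)$ is injective, and that $A(V)$ carries the induced filtration. The equality
$\sfD(\tX)=A(V)\cdot\C[c]$ can be checked on the associated graded algebras. There it follows from
$\C[u]=B_\zeta\cdot\C[\gamma_1,\dots,\gamma_M]$, which holds because $\C^N=\Lambda_\C\oplus\frg$.
\end{proof}

\subsection{Weyl group invariants}

The Weyl group $\bbW$ consists of the signed permutations of the coordinates of $\C^N$ which fix $\Lambda$
pointwise. As in \cite[Section~9.3]{K}, it acts on $\C[\tX]$ and $\sfD(\tX)$ through permutations and Fourier
transforms, fixing every $P_\zeta$. The signed permutations of $K$ form a direct factor of $\bbW$. This factor acts
only on the polynomial rings that we split off, and it has no nonzero fixed vector in $\C^K$. So we may again
assume $K=\emptyset$ in the proof of the next statement.

\begin{proposition}\label{prop:Weyl}
The following conditions are equivalent:
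\[
\sfD(\tX)^{\bbW}\subset A(V);\qquad\C[\tX]^{\bbW}\subset\Abar(V);\qquad\frg^{\bbW}=0.
\]
\end{proposition}

\begin{proof}
The substitution $(x_k,y_k)\mapsto(-y_k,x_k)$ is an automorphism of $S$ sending $u_k$ to $-u_k$. Applying it for
suitable $k$, we may assume that two coordinate functions on $\Lambda$ which agree up to sign are equal. Group the
indices into classes with equal coordinate functions. Then $\bbW$ is the product of the symmetric groups of the
classes, and it acts on $S$, $V$ and $\sfD(\tX)$ by permuting indices. Taking $\bbW$-invariants commutes with $\Gr$.
By Propositions~\ref{prop:C2} and~\ref{prop:Zhu}, each of the first two conditions therefore says that
$\C[u]^{\bbW}\subset B_\zeta$ for all $\zeta$.

The ring $\C[u]^{\bbW}$ is generated by the power sums over the classes. Those of degree at least $2$ lie in every
$B_\zeta$. Those of degree $1$ span $(\C^N)^{\bbW}=\Lambda_\C\oplus\frg^{\bbW}$. The linear part of $B_\zeta$ contains
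$\Lambda_\C$, with equality for $\zeta=0$. The proposition follows.
\end{proof}

\begin{remark}
In the notation of the proof, $\frg^{\bbW}=0$ means that $\Lambda$ is spanned by the indicator vectors of the classes.
Then $\operatorname{Spec}\C[X]$ is a product of Kleinian singularities of type $A$, where $\C^2$ counts as type $A_0$.
\end{remark}

In general, assertion (d) cannot be rescued by choosing a different embedding.

\begin{proposition}\label{prop:counter}
Let $\Delta=(1,1,1)$, so that $X=T^*\mathbb{P}^2$. Then $\bbW$ is trivial, $A(V)$ has codimension one in
$\sfD(\tX)=\sfD(\tX)^{\bbW}$, and these two algebras are not isomorphic.
\end{proposition}

\begin{proof}
No two coordinate functions on $\Lambda=\{\lambda\mid\lambda_1+\lambda_2+\lambda_3=0\}$ agree up to sign, so $\bbW=1$. For
$\zeta\ne0$ we have $B_\zeta=\C[u]$. The algebra $B_0$ contains $u_k^2$ and $(u_k-u_l)^2$, hence all quadratic forms. It
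also contains $u_1^3$ and the products of $u_k-u_l$ with quadratic forms, hence all cubic forms. Its linear part has
dimension $2$. So $B_0$ has codimension one in $\C[u]$, and $A(V)$ has codimension one in $\sfD(\tX)$.

A central element of $\sfD(\tX)$ commutes with the Euler operators $x_k\,\partial/\partial x_k$, so it is a polynomial in
them. It also commutes with the $x_k\,\partial/\partial x_l$, so this polynomial is invariant under translation by $\Lambda$.
Thus the center of $\sfD(\tX)$ is $\C[c_1]$. Since $\sfD(\tX)=A(V)\cdot\C[c_1]$, the center of $A(V)$ is
$A(V)\cap\C[c_1]$, and $c_1\notin A(V)$. This center has codimension one in $\C[c_1]$, so it is not generated by one
element.
\end{proof}

This example also locates the error in \cite{K}. The elements listed in \cite[Lemma~9.2]{K} as generators of
$\C[\tX]^{\bbW}$ span only $\mathfrak{sl}_3$ in the space $\mathfrak{gl}_3$ of invariant quadratic forms.

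\begin{thebibliography}{BLPW}

\bibitem[ADS]{ADS} T.~Arakawa, X.~Dai and B.~Song, {\it Faithful localization of vertex algebra modules},
arXiv:2610.34953.

\bibitem[AFM]{AFM} T.~Arakawa, A.~E.~V.~Ferrari and S.~M\"oller, {\it Vertex superalgebras for hypertoric
varieties and 3d abelian gauge theories}, arXiv:2606.24708.

\bibitem[AKM]{AKM} T.~Arakawa, T.~Kuwabara and F.~Malikov, {\it Localization of affine W-algebras},
Comm. Math. Phys. {\bf 335} (2015), 143--182.

\bibitem[AP]{AP} F.~Ardila and A.~Postnikov, {\it Combinatorics and geometry of power ideals},
Trans. Amer. Math. Soc. {\bf 362} (2010), 4357--4384.

\bibitem[BD]{BD} R.~Bielawski and A.~S.~Dancer, {\it The geometry and topology of toric hyperk\"ahler
manifolds}, Comm. Anal. Geom. {\bf 8} (2000), 727--760.

\bibitem[BLPW]{BLPW} T.~Braden, A.~Licata, N.~Proudfoot and B.~Webster, {\it Hypertoric category $\calO$},
Adv. Math. {\bf 231} (2012), 1487--1545.

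\bibitem[CSYZ]{CSYZ} I.~Coman, M.~Shim, M.~Yamazaki and Y.~Zhou, {\it Chiralization of quiver varieties},
arXiv:2606.23807.

\bibitem[DK]{DK} A.~De Sole and V.~G.~Kac, {\it Finite vs affine W-algebras},
Japan. J. Math. {\bf 1} (2006), 137--261.

\bibitem[FS]{FS} B.~Feigin and A.~Stoyanovsky, {\it Functional models for representations of current algebras
and semi-infinite Schubert cells}, Funct. Anal. Appl. {\bf 28} (1994), 55--72.

\bibitem[FMS]{FMS} D.~Friedan, E.~Martinec and S.~Shenker, {\it Conformal invariance, supersymmetry and string
theory}, Nuclear Phys. B {\bf 271} (1986), 93--165.

\bibitem[GKO]{GKO} P.~Goddard, A.~Kent and D.~Olive, {\it Virasoro algebras and coset space models},
Phys. Lett. B {\bf 152} (1985), 88--92.

\bibitem[HS]{HS} T.~Hausel and B.~Sturmfels, {\it Toric hyperk\"ahler varieties},
Doc. Math. {\bf 7} (2002), 495--534.

\bibitem[HR]{HR} O.~Holtz and A.~Ron, {\it Zonotopal algebra}, Adv. Math. {\bf 227} (2011), 847--894.

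\bibitem[KS]{KS} D.~Karabali and H.~J.~Schnitzer, {\it BRST quantization of the gauged WZW action and coset
conformal field theories}, Nuclear Phys. B {\bf 329} (1990), 649--666.

\bibitem[K]{K} T.~Kuwabara, {\it Vertex algebras associated with hypertoric varieties},
arXiv:1706.02203 (June 2017).

\bibitem[Li]{Li} A.~R.~Linshaw, {\it Invariant chiral differential operators and the $\mathcal{W}_3$ algebra},
J. Pure Appl. Algebra {\bf 213} (2009), 632--648.

\bibitem[Lo]{Lo} I.~Losev, {\it Deformations of symplectic singularities and orbit method for semisimple Lie
algebras}, arXiv:1605.00592.

\bibitem[MV]{MV} I.~M.~Musson and M.~Van den Bergh, {\it Invariants under tori of rings of differential operators
and related topics}, Mem. Amer. Math. Soc. {\bf 136} (1998), no.~650.

\bibitem[PSS]{PSS} A.~Postnikov, B.~Shapiro and M.~Shapiro, {\it Algebras of curvature forms on homogeneous
manifolds}, Amer. Math. Soc. Transl. Ser.~2 {\bf 194} (1999), 227--235.

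\bibitem[T]{T} W.~T.~Tutte, {\it A class of abelian groups}, Canad. J. Math. {\bf 8} (1956), 13--28.

\bibitem[W]{W} W.~Wang, {\it $\mathcal{W}_{1+\infty}$ algebra, $\mathcal{W}_3$ algebra, and
Friedan--Martinec--Shenker bosonization}, Comm. Math. Phys. {\bf 195} (1998), 95--111.

\bibitem[Z]{Z} Y.~Zhu, {\it Modular invariance of characters of vertex operator algebras},
J. Amer. Math. Soc. {\bf 9} (1996), 237--302.

\end{thebibliography}
\end{document}
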